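# A short construction of the partially classical Hilbert eigenvariety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov and Hsu constructed an eigenvariety from the coherent cohomology of the partial ordinary locus of a Hilbert modular variety. We give a short proof of their theorem in full generality. It uses no perfectoid spaces, minimal compactification, Fredholm theory or previously constructed eigenvariety machine. The slope projector is read off from a Laurent expansion of $(1-tU)^{-1}$, and the required admissible covering comes from the pigeonhole principle.

## 1. Introduction

### 1.1 The theorem

Let $F$ be a totally real field with ring of integers $\mathfrak o$, let $p$ be an odd prime unramified in $F$, and let $I$ be any set of primes above $p$. Fix a sufficiently small tame level $\mathfrak n$ and a locally algebraic character $\kappa_{\bar I}$ of $\prod_{\mathfrak q\mid p,\ \mathfrak q\notin I}\mathfrak o_{\mathfrak q}^\times$. We work over a large finite extension $L$ of $\mathbb Q_p$, with $|p|=1/p$.

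The weight space $\mathcal W$ parametrizes the characters $(\nu,\mu)$ of $(\mathfrak o\otimes\mathbb Z_p)^\times\times\mathbb Z_p^\times$ for which $\kappa=\nu^2\cdot(\mu\circ\mathrm{Nm})$ equals $\kappa_{\bar I}$ at the primes outside $I$. Let $\mathcal T$ be the polynomial $L$-algebra on the Hecke operators $T_{\mathfrak l}$ ($\mathfrak l\nmid\mathfrak np$) and $U_{\mathfrak p}$ ($\mathfrak p\in I$). Put $U=\prod_{\mathfrak p\in I}U_{\mathfrak p}$.

For an affinoid $\operatorname{Sp}B\to\mathcal W$, let $H(B)$ be the total cohomology of the complex $\mathrm{R\Gamma}_G^{\bar I}$ of [DH] in this weight. It is the cuspidal coherent cohomology that is overconvergent at $I$ and classical at the other primes above $p$. Its definition is recalled in §4. It is a $B\otimes_L\mathcal T$-module, functorial in $B$.

We use the following standard terminology.

* An *eigensystem* over a finite extension $k/L$ is a maximal ideal $\mathfrak m\subset k\otimes\mathcal T$ of finite codimension. Its *slope* is the valuation of $U\bmod\mathfrak m$. It *occurs* in a module $M$ if the generalized eigenspace $M[\mathfrak m^\infty]$ is nonzero.
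* A polynomial $q=1+\sum_{i\ge1} b_iX^i\in B[X]$ has *slope $\le h$* if $|b_i|_{\sup}\le p^{ih}$ for all $i$. Equivalently, at each point of $\operatorname{Sp}B$ its roots have valuation $\le h$.
* A *slope $\le h$ decomposition* of a $B[U]$-module is a $B[U]$-linear splitting $M=M^{\le h}\oplus M^{>h}$ with two properties. First, $M^{\le h}$ is finite over $B$ and killed by $q(U)$ for some $q$ of slope $\le h$. Second, every such $q(U)$ is bijective on $M^{>h}$. Such a splitting is unique.

**Theorem.** *There are a separated rigid space $\mathcal E$, a morphism $w:\mathcal E\to\mathcal W$ and an algebra homomorphism $\psi:\mathcal T\to\mathcal O(\mathcal E)$ with the following properties.*

**(a)** *The map $w$ is locally finite. More precisely, $\mathcal E$ is admissibly covered by affinoids*
$$\mathcal E_{\Omega,h}=\{y\in w^{-1}(\Omega):|\psi(U)(y)|\ge p^{-h}\},$$
*each finite over an affinoid open $\Omega=\operatorname{Sp}A\subset\mathcal W$. For these pairs $(\Omega,h)$, the module $H(B)$ has a slope $\le h$ decomposition for every affinoid $A$-algebra $B$, and $\mathcal O(\mathcal E_{\Omega,h})$ is the image of $A\otimes\mathcal T$ in $\operatorname{End}_A H(A)^{\le h}$.*

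**(b)** *For $x\in\mathcal W$, the map $y\mapsto\ker(k(x)\otimes\mathcal T\to k(y))$ is a bijection from $w^{-1}(x)$ onto the finite-slope eigensystems occurring in $H(k(x))$. Their generalized eigenspaces are finite-dimensional.*

**(c)** *For $(\Omega,h)$ and $B$ as in (a), and $s\in\operatorname{Sp}B$, the same eigensystems occur in $H(B)^{\le h}\otimes_Bk(s)$ and in $H(k(s))^{\le h}$.*

This contains [DH, Theorem 3.10], whose eigenvariety is glued from the Hecke algebras in (a). Part (c) shows that its points can be read either from the cohomology of a family, as in [DH], or from the cohomology at a single weight.

### 1.2 Previous proofs

For $I$ the set of all primes above $p$, the eigenvariety is due to Andreatta, Iovita and Pilloni [AIP16].

For general $I$, Dimitrov and Hsu obtain an affinoid covering from the Hodge–Tate period map on the perfectoid minimal compactification. They deduce projectivity of the resulting Čech complex from a vanishing theorem for cuspidal sheaves. They then apply the slope theory of Boxer and Pilloni [BP, §6.1] and Hansen's eigenvariety machine [Han, §4.2].

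The shortest route I know from the literature omits the period map, since higher Coleman theory allows arbitrary Čech complexes ([BP, §2.5]; see also [BCGP]). That route still requires:

* Fredholm determinants, their factorization, and Riesz theory [Ser, Col, Buz];
* the covering theorem for Fredholm hypersurfaces ([Buz, §4], [AIP18, Appendix B]);
* the gluing of slope pieces over that covering.

A recent account of this machinery is [Lud].

### 1.3 What is new

The contribution is the proof. Lemma 1, proved from scratch, replaces the first two items above. The single formula $B\mapsto H(B)/(1-tU)H(B)$ replaces the third. The geometric step uses only a projective embedding.

No result of [DH] is used. We cite only basic rigid geometry [BGR] and the facts about canonical subgroups and toroidal compactifications needed to define $H(B)$ and its Hecke action. Those facts are stated in §4. The proof proper is §§2, 3 and 5.

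Several ideas are borrowed. The projector is F. Riesz's contour integral (compare [Ber, Ch. 7]). The reduction to a finite matrix is E. Schmidt's device from the theory of integral equations. Buzzard's covering theorem also rests on Newton polygons. Emerton [Em] likewise builds eigenvarieties from a coherent sheaf on a character space. Nested coverings go back to Cartan–Serre and Kiehl [Kie], and our use of Čech complexes follows [BP]. Hansen [Han] proves the analogue of (b) for Betti cohomology by a spectral sequence.

## 2. The splitting lemma

Let $A$ be an affinoid algebra. Maps between Banach $A$-modules are always continuous and $A$-linear. A map is *compact* if it is a norm limit of maps factoring through finite free modules. Composing a compact map with any map gives a compact map. We write $C_B=C\hat\otimes_AB$.

**Lemma 1.** *Let $u$ be a compact endomorphism of a Banach $A$-module $C$, and let $r_0\in p^{\mathbb Q}$. Then $\operatorname{Sp}A$ has a finite covering by rational subdomains $\operatorname{Sp}A'$, each with a radius $r\ge r_0$ in $p^{\mathbb Q}$ and a topological splitting $C_{A'}=P\oplus K$, such that:*

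1. *every endomorphism of $C_{A'}$ commuting with $u$ preserves $P$ and $K$;*
2. *$P$ is finite projective, $u$ is invertible on $P$, and $\|u^{-n}|_P\|\,r^{-n}\to0$;*
3. *$\|u^n|_K\|\,r^n\to0$.*

*Proof.* **A finite determinant.** Put $\varrho=pr_0$. Write $u=\iota\pi+\varepsilon$, with $\pi:C\to A^m$, $\iota:A^m\to C$ and $\|\varepsilon\|<1/\varrho$. The series $\beta=t\pi(1-t\varepsilon)^{-1}$ converges on $|t|\le\varrho$, and
$$1-tu=(1-\iota\beta)(1-t\varepsilon).$$
If the $m\times m$ matrix $1-\beta\iota$ is invertible, then $1-\iota\beta$ has inverse $1+\iota(1-\beta\iota)^{-1}\beta$. So $1-tu$ is invertible wherever
$$\delta(t)=\det(1-\beta\iota)=\sum_{i\ge0}a_it^i$$
is a unit. Here $a_0=1$ and $\|a_i\|\varrho^i\to0$.

**A circle without zeros.** Choose $N\ge0$ with $\|a_i\|\varrho^i<1$ for $i>N$. Choose radii $r_0<r_1<\dots<r_{N+1}=\varrho$ in $p^{\mathbb Q}$. For $0\le j,d\le N$ set
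$$\Omega_{j,d}=\{x:\ |a_i(x)|s^i\le|a_d(x)|s^d\ \text{ for } 0\le i\le N,\ s\in\{r_j,r_{j+1}\}\}.$$
This is a rational subdomain, because $a_0=1$.

For $x\in\operatorname{Sp}A$, let $d_j$ be the largest index $i$ maximizing $|a_i(x)|r_j^i$. Then $0\le d_0\le\dots\le d_{N+1}\le N$, so two consecutive $d_j$ are equal. Hence the $\Omega_{j,d}$ cover $\operatorname{Sp}A$.

On $\Omega_{j,d}=\operatorname{Sp}A'$ take $r=\sqrt{r_jr_{j+1}}$. At every point, $|a_i|r^i<|a_d|r^d$ for all $i\ne d$. For $i<d$ this follows from the inequality at $r_j$, and for $d<i\le N$ from the one at $r_{j+1}$. For $i>N$ it follows from $|a_d|r^d\ge1$. Thus $\delta$ has no zero on the affinoid $\Omega_{j,d}\times\{|t|=r\}$, and is a unit there. We obtain
$$(1-tu)^{-1}=\sum_{i\in\mathbb Z}R_it^i,\qquad R_i\in\operatorname{End}(C_{A'}),\qquad \|R_i\|r^i\to0\ \text{ as }|i|\to\infty .$$

**The projector.** An endomorphism commuting with $u$ commutes with this inverse, hence with every $R_i$. In particular the $R_i$ commute with $u$ and with one another. Put $e=1-R_0$. Comparing coefficients gives $R_0-uR_{-1}=1$ and $R_i=uR_{i-1}$ for $i\neq0$. So for $n\ge1$,
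$$R_n=u^n(1-e),\qquad e=-u^nR_{-n}.$$
Therefore $e(1-e)=-R_{-n}R_n$. The right side tends to $0$, so $e$ is idempotent.

Let $P=\operatorname{im}e$ and $K=\ker e$. Then (1) holds. On $K$ we have $u^n=R_n$, and on $P$ the map $u^n$ has inverse $-R_{-n}$. This gives both estimates.

Finally, $e=-uR_{-1}$ is compact. So some composite $P\to (A')^n\to P$ lies at distance $<1$ from $\mathrm{id}_P$, and is invertible. Hence $P$ is a direct summand of $(A')^n$. ∎

## 3. Construction of the eigenvariety

In §5 we prove the following statement.

**Proposition 2.** *For each affinoid open $\operatorname{Sp}A\subset\mathcal W$ there are a bounded complex $C$ of Banach $A$-modules and $B$-linear maps $c_B:H^*(C_B)\to H(B)$, natural in the affinoid $A$-algebra $B$, such that:*

1. *every $T\in\mathcal T$ has a lift, meaning a chain endomorphism $\tilde T$ of $C$ with $c_B\tilde T=Tc_B$ for all $B$;*
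2. *$U$ has a compact lift $u$, every element of $\ker c_B$ is killed by a power of $u$, and every element of $\operatorname{coker}c_B$ is killed by a power of $U$.*

The lifts need not commute. We now deduce the Theorem, using nothing else about $H$, and using about $\mathcal W$ only that it is separated.

Apply Lemma 1 to $\bigoplus_iC^i$, for all affinoid opens of $\mathcal W$ and all $r_0$. Call the resulting pairs $(\Omega,r)$ *charts*. For a chart, write $\Omega=\operatorname{Sp}A$ and $r=p^h$, and let $C=P\oplus K$ now denote the complex over this $A$. By Lemma 1(1), $P$ and $K$ are subcomplexes.

Let $\mathbb D_r\subset\mathbb A^1$ be the disc $|t|\le r$. Every affinoid open of $\mathcal W$ is covered by finitely many charts with $r\ge r_0$, for any $r_0$. So the sets $\Omega\times\mathbb D_r$ form an admissible covering of $\mathcal W\times\mathbb A^1$.

### Step 1. Slope decompositions

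Fix a chart and an affinoid $A$-algebra $B$. Let $q\in B[X]$ have slope $\le h$. The spectral radius of $u$ on $K_B$ is less than $1/r$. Hence $q(u)-1$ is topologically nilpotent on $K_B$, and $q(u)$ is invertible there. Since $q(0)=1$, it also acts bijectively on $\ker c_B$ and $\operatorname{coker}c_B$.

The polynomial $Q(X)=\det(1-Xu^{-1}\mid P)$ has slope $\le h$ by Lemma 1(2). By Cayley–Hamilton, $Q(u)$ kills $P$. So $H^*(P_B)$ is both the kernel and the cokernel of $Q(u)$ on $H^*(C_B)$. By the snake lemma, $c_B$ identifies these with the kernel and cokernel of $Q(U)$ on $H(B)$. Therefore
$$H(B)=\ker Q(U)\oplus\operatorname{im}Q(U).$$

The map $H^*(K_B)\to\operatorname{im}Q(U)$ has the same kernel and cokernel as $c_B$. So every $q(U)$ as above is bijective on $\operatorname{im}Q(U)$. We have found a $\mathcal T$-stable slope $\le h$ decomposition, with
$$H(B)^{\le h}\cong H^*(P\otimes_AB)\quad\text{naturally in }B.\tag{1}$$

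### Step 2. The space $\mathcal E$, and part (a)

On the affinoid opens $\operatorname{Sp}B\subset\mathcal W\times\mathbb A^1$, define a presheaf with $\mathcal T$-action by
$$\operatorname{Sp}B\longmapsto H(B)/(1-tU)H(B).\tag{2}$$
This definition involves no choices.

Suppose $\operatorname{Sp}B\subset\Omega\times\mathbb D_r$ for a chart, and put $M=H(A)^{\le h}$. Then $1-tX$ has slope $\le h$, and $B$ is flat over $A$. By Step 1, the module (2) equals $(M\otimes_AB)/(1-tU)$. So the presheaf is a coherent sheaf on each member of an admissible covering, and it defines a coherent sheaf $\mathcal M$ on $\mathcal W\times\mathbb A^1$.

Let $\mathcal A$ be the image of $\mathcal O\otimes\mathcal T\to\mathcal End(\mathcal M)$. It is a coherent commutative algebra, since affinoid algebras are noetherian. Define $\mathcal E$ to be its relative spectrum, with the evident maps $w$ and $\psi$. It is finite over $\mathcal W\times\mathbb A^1$, hence separated. Since $t\,\psi(U)=1$, the part of $\mathcal E$ above $\Omega\times\mathbb D_r$ is $\mathcal E_{\Omega,h}$. These parts form an admissible affinoid covering.

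It remains to compute their rings. The finite module $M$ is a subquotient of $P$, so $\|U^{-n}|_M\|r^{-n}$ is bounded. Thus substitution of $U^{-1}$ for $t$, and division with remainder by $t-U^{-1}$, both converge on $M\langle t/r\rangle$. This gives
$$\mathcal M(\Omega\times\mathbb D_r)=M\langle t/r\rangle/(t-U^{-1})=M,$$
with $t$ acting as $U^{-1}$.

Let $\mathbb T$ be the image of $A\otimes\mathcal T$ in $\operatorname{End}_AM$. It is finite over $A$ and closed in $\operatorname{End}_AM$. It contains $U^{-1}$, because $Q(U)=0$ on $M$ and $Q(0)=1$. Hence it contains the image of $A\langle t/r\rangle$. So $\mathcal E_{\Omega,h}=\operatorname{Sp}\mathbb T$, which proves (a).

### Step 3. Parts (c) and (b)

Let $s\in\operatorname{Sp}B$ have residue field $k$, and let $T\in B\otimes\mathcal T$. Lift $T$ to a chain endomorphism of $C_B$, restrict it to $P_B$ and project back to $P_B$. Call the result $g$. By (1), $g$ induces $T$ on $H(B)^{\le h}$, and $g\otimes k$ induces $T$ on $H(k)^{\le h}$. Now
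$$
\begin{aligned}
T\text{ is bijective on }H^*(P_B)\otimes_Bk
&\iff T\text{ is bijective on the localization }H^*(P_B)_s\\
&\iff \operatorname{Cone}(g)_s\text{ is exact}\\
&\iff \operatorname{Cone}(g)\otimes_Bk\text{ is exact}\\
&\iff T\text{ is bijective on }H(k)^{\le h}.
\end{aligned}
$$
The first equivalence uses Nakayama's lemma and the fact that a surjective endomorphism of a finite module is bijective. The third is Nakayama's lemma for bounded complexes of finite free modules over a local ring.

On a finite-dimensional $k\otimes\mathcal T$-module, the elements that act non-bijectively form the union of the finitely many eigensystems that occur. By prime avoidance, this union determines those eigensystems. Since $B\otimes\mathcal T\to k\otimes\mathcal T$ is surjective, (c) follows.

Now let $x\in\Omega$. The $\mathbb T$-module $M$ is finite and faithful. So the points of $\operatorname{Sp}\mathbb T$ above $x$ are the eigensystems occurring in $M\otimes_Ak(x)$. By (c), these are the ones occurring in $H(k(x))^{\le h}$, and they have slope $\le h$.

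Conversely, let $\mathfrak m$ have slope $\le h$. Let $q$ be the minimal polynomial of $U\bmod\mathfrak m$ over $k(x)$, scaled so that $q(0)=1$. It has slope $\le h$, and each element of $H(k(x))[\mathfrak m^\infty]$ is killed by a power of $q(U)$. So this generalized eigenspace lies in the finite-dimensional space $H(k(x))^{\le h}$.

Each $x\in\mathcal W$ lies in charts with $h$ arbitrarily large, so (b) follows. ∎

## 4. The definition of $H(B)$

This section recalls the objects in the Theorem. We follow the definitions of [AIP16] and [DH], but work on the generic fibre as in [Pil].

### 4.1 The varieties and the standard facts

Let $\kappa_{\bar I}$ have exponents $k_\tau$ and finite part $\chi$, of conductor $\mathfrak f$. Let $Y^\circ/L$ be the moduli space of $\mathfrak c$-polarized Hilbert–Blumenthal abelian varieties with $\mu_{\mathfrak{nf}}$-level structure. Here $\mathfrak c$ runs over prime-to-$p$ representatives of the narrow class group. The group $(\mathfrak o/\mathfrak f)^\times\times\mathfrak o_+^\times$ acts on the level structure and the polarization, through a finite quotient.

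Choose an equivariant smooth projective toroidal compactification $Y$, with boundary $D$, semi-abelian scheme $G$, and $\omega_G=\bigoplus_\tau\omega_\tau$. Choose it to map to a projective toroidal compactification $X/\mathcal O_L$ of level $\mathfrak n$.

Let $\mathrm{Ha}_{\mathfrak p}$ be the product of the partial Hasse invariants at $\mathfrak p$ on $X\bmod p$. Let $\mathrm{Hdg}_{\mathfrak p}\in[0,1]$ be its truncated valuation. For small rational $v>0$ put
$$Y(v)=\{y\in Y^{\rm an}:\mathrm{Hdg}_{\mathfrak p}(y)\le v\text{ for all }\mathfrak p\in I\}.$$
No condition is imposed at the primes outside $I$.

**Canonical subgroups** ([Far]; [AIP15, §§3, 4, 6.2]; [AIP18, Appendix A]). Fix $m\ge1$. For small $v$ and $\mathfrak p\in I$, the following hold over $Y(v)$.

* **(C1)** There are canonical subgroups $\mathrm{Can}_{\mathfrak p,m}\subset G[\mathfrak p^m]$, compatible as $m$ varies. On the generic fibre they are étale locally isomorphic to $\mathfrak o/\mathfrak p^m$.
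* **(C2)** At each point, the map of integral differentials $\bigoplus_{\tau\mid\mathfrak p}\omega_\tau\to\omega_{\mathrm{Can}_{\mathfrak p,m}}$ is surjective, and is an isomorphism modulo $p^{m-1/4}$. The cokernel of the linearized Hodge–Tate map from $\mathrm{Can}_{\mathfrak p,m}^D$ to $\omega_{\mathrm{Can}_{\mathfrak p,m}}$ is killed by $p^{1/4}$.
* **(C3)** Let $J\subset G[\mathfrak p]$ be an $\mathfrak o$-stable generic complement of $\mathrm{Can}_{\mathfrak p,1}$. Then $\mathrm{Hdg}_{\mathfrak p}(G/J)=\mathrm{Hdg}_{\mathfrak p}(G)/p$, and $G\to G/J$ identifies the generic fibres of the level $m$ canonical subgroups.

These are the general results on $p$-divisible groups, applied to $G[\mathfrak p^\infty]$. Where $G$ has toric reduction, the Hodge height is $0$ and the canonical subgroup is the torsion of the torus.

**Toroidal compactifications** ([Har, §2]; [BP, §§4.1–4.2]).

* **(T1)** For a smooth projective refinement $\sigma:Y'\to Y$ with boundary $D'$, one has $R\sigma_*\mathcal O(-D')=\mathcal O(-D)$.
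* **(T2)** Each Hecke correspondence on $Y^\circ$ extends, with its isogeny, to $Y'\xleftarrow{p_1}Z\xrightarrow{p_2}Y$. Here $Y'$ is a sufficiently fine refinement, $Z$ is the normal compactification induced from $Y'$, and $p_1$ is finite flat.

### 4.2 The sheaves

Work locally on the finite étale cover of $Y(v)$ that trivializes the groups $\mathrm{Can}^D_{\mathfrak p,m}$. A *frame* is a tuple of integral differentials $s=(s_\tau)_{\tau\mid I}$ lifting the Hodge–Tate images of generators of these groups. By (C2), $|s_\tau|\ge p^{-1/4}$, and any two frames differ by a section of
$$\Theta_m=\Big(\prod_{\mathfrak p\in I}\mathfrak o_{\mathfrak p}^\times\Big)\cdot\{(g_\tau):|g_\tau-1|\le p^{1/2-m}\}.$$

Let $S=\operatorname{Sp}B\to\mathcal W$. For $m$ large, the $I$-part of $\kappa$ extends analytically to $\Theta_m$. Local generators $s^\kappa$, subject to $(gs)^\kappa=\kappa(g)s^\kappa$, then define a line bundle on $Y(v)\times S$ by finite étale descent. Its tensor product with $\bigotimes_{\tau\nmid I}\omega_\tau^{k_\tau}$ is $\omega^\kappa$.

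This construction commutes with base change in $S$. It is independent of $m$ after shrinking $v$, since a frame of level $m+1$ is a frame of level $m$.

Put $\mathcal L=\omega^\kappa(-D)$. Twist the action of $(\mathfrak o/\mathfrak f)^\times\times\mathfrak o_+^\times$ on $\mathcal L$ by $\chi$ and $\nu$. The twisted action factors through a finite group $\Gamma$. Set
$$\tilde H_v(B)=H^*(Y(v)\times S,\mathcal L),\qquad H_v(B)=\tilde H_v(B)^\Gamma,\qquad H(B)=\varinjlim_{v\to0}H_v(B).$$
In [DH] the sheaf of cusp forms is first descended to the quotient by $\Gamma$. This gives the same cohomology, since taking $\Gamma$-invariants is exact in characteristic zero.

### 4.3 The Hecke operators

Let $\mathfrak a$ be a squarefree product of primes, each lying in $I$ or not dividing $\mathfrak np$. Consider the correspondence classifying $\mathfrak o$-stable subgroups $J\cong\mathfrak o/\mathfrak a$ of $G$. The map $p_1$ forgets $J$. The map $p_2$ takes $G/J$, with its polarization rescaled to the chosen class representative. Compactify by (T2).

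Let $Z(v)$ be the open and closed part of $p_1^{-1}(Y'(v))$ where $J$ meets the canonical subgroups trivially. By (C3), $p_2$ maps $Z(v)$ into $Y(v)$. By (C3) and functoriality of the Hodge–Tate map, the isogeny pulls frames back to frames. Hence $p_2^*\omega^\kappa\cong p_1^*\omega^\kappa$.

The trace preserves vanishing on the boundary, so it gives a map $p_{1*}p_2^*\mathcal L\to\mathcal L':=\omega^\kappa(-D')$. Define $T_{\mathfrak a}$ as the composite
$$\tilde H_v(B)\xrightarrow{p_2^*}H^*(Z(v)\times S,p_2^*\mathcal L)\xrightarrow{\rm tr}H^*(Y'(v)\times S,\mathcal L')\xrightarrow{(\sigma^*)^{-1}}\tilde H_v(B),\tag{3}$$
multiplied by the usual normalizing factor. The last arrow exists by (T1). The factor is $1/\mathrm{Nm}\,\mathfrak a$ times a value of $\nu$ that accounts for the rescaling. It depends on fixed uniformizers at the primes of $I$. We need only that, on each component of $Y$, it lies in $\mathcal O(\mathcal W)^\times$.

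Finite flat traces commute with base change, and maps of vector bundles are determined away from the boundary. So $T_{\mathfrak a}$ is independent of $Y'$, and these operators compose as the correspondences on $Y^\circ$ do. Thus they commute with $\Gamma$, and $T_{\mathfrak a}T_{\mathfrak b}=T_{\mathfrak{ab}}$ on $H_v(B)$ for coprime $\mathfrak a,\mathfrak b$. This defines the action of $\mathcal T$, with $U_{\mathfrak p}=T_{\mathfrak p}$.

For $\mathfrak a=\prod_{\mathfrak p\in I}\mathfrak p$, (C3) gives $p_2(Z(v))\subset Y(v/p)$. The same formula therefore defines a $\Gamma$-equivariant map $U':\tilde H_{v/p}(B)\to\tilde H_v(B)$, and
$$U'\circ\mathrm{res}=U\ \text{ on }H_v(B),\qquad \mathrm{res}\circ U'=U\ \text{ on }H_{v/p}(B).\tag{4}$$

## 5. Proof of Proposition 2

Fix an affinoid open $S=\operatorname{Sp}A\subset\mathcal W$, and fix $v$ small enough for $S$.

### 5.1 Lifting maps to Čech complexes

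Let $\mathcal F$ be a line bundle on $Z\times S$, where $Z$ is any quasi-compact separated rigid space. A finite affinoid covering of $Z$ gives a bounded alternating Čech complex $C$ of Banach $A$-modules. By Tate's acyclicity theorem, $C_B$ computes $H^*(Z\times\operatorname{Sp}B,\mathcal F_B)$ for every $B$.

For $V$ affinoid, $\mathcal F(V\times S)$ is a direct summand of some $(\mathcal O(V)\hat\otimes_LA)^n$. Since $L$ is discretely valued, $\mathcal O(V)$ has an orthonormal basis for a suitable norm. By the open mapping theorem, maps out of $\mathcal F(V\times S)$ therefore lift along surjections of Banach $A$-modules.

A bounded exact complex of modules with this lifting property splits, by induction from the top degree. Applying this to a cone shows that *a quasi-isomorphism between such Čech complexes has a continuous homotopy inverse*. It remains a homotopy inverse after $\hat\otimes_AB$.

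Consequently each of the following maps on cohomology is induced, for all $B$ at once, by one continuous chain map over $A$:

* a change of covering, by passing through a common refinement;
* a pullback, by refining the preimage of a covering;
* a trace along a finite map, by using the preimage of an affinoid covering;
* the inverse of the isomorphism $\sigma^*$.

By (3), the same is then true of every $T_{\mathfrak a}$, of $U'$, and of the averaging projector $\mathrm{av}=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$. This holds for any coverings of the source and target.

### 5.2 Coverings for which restriction is compact

Embed $Y$ in a projective space, and let $\mathfrak Y$ be its closure in the product of $X$ with that projective space over $\mathcal O_L$. Choose a very ample line bundle $\mathcal N$ on $\mathfrak Y$ such that each ideal sheaf $(p,\mathrm{Ha}_{\mathfrak p})$, twisted by $\mathcal N$, is generated by a finite set $\Lambda_{\mathfrak p}$ of global sections. Let $\Lambda_0=\{x_0,\dots,x_n\}$ be a basis of $H^0(\mathfrak Y,\mathcal N)$.

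At any point of $Y^{\rm an}$, in an integral trivialization of $\mathcal N$,
$$\max_i|x_i|=1,\qquad\max_{\ell\in\Lambda_{\mathfrak p}}|\ell|=p^{-\mathrm{Hdg}_{\mathfrak p}}.$$
Hence $Y(v)$ is the union of the finitely many sets
$$V_\ell(v)=\{|x_i|\le p^v|\ell_a|\ \text{ for all }i,a\},\qquad \ell=(\ell_a)\in\prod_{a\in I\sqcup\{0\}}\Lambda_a .$$

Let $V(v)$ be an intersection of some of these sets. The ratios $x_i/\ell_a$ involved embed the affine variety $Y\cap\{\text{all these }\ell_a\ne0\}$ as a closed subvariety of an affine space. The set $V(v)$ is the intersection of that subvariety with the closed polydisc $\mathbb B(v)$ of radius $p^v$. In particular $V(v)$ is affinoid.

The surjection $\mathcal O(\mathbb B(v))\to\mathcal O(V(v))$ has a continuous $L$-linear section, by the lifting property. So restriction factors as
$$\mathcal O(V(v))\to\mathcal O(\mathbb B(v))\to\mathcal O(\mathbb B(v/p))\to\mathcal O(V(v/p)).$$
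The middle map is the norm limit of its truncations by degree, because the radius strictly decreases. Hence this restriction map is compact.

The restriction $\mathcal L(V(v)\times S)\to\mathcal L(V(v/p)\times S)$ is a direct summand of finitely many copies of its base change to $A$. So it is compact too. Let $C(v)$ be the Čech complex of $\mathcal L$ for the covering $\{V_\ell(v)\}$. We have shown that $\mathrm{res}:C(v)\to C(v/p)$ is compact. The index $a=0$ makes this argument valid for $I=\varnothing$ as well.

### 5.3 Conclusion

Take $C=C(v)$, and let $c_B$ be the composite
$$H^*(C_B)=\tilde H_v(B)\xrightarrow{\rm av}H_v(B)\longrightarrow H(B).$$
By §5.1 the generators of $\mathcal T$ have lifts, so all its elements do.

Let $u$ be the composite
$$C(v)\xrightarrow{\rm av}C(v)\xrightarrow{\rm res}C(v/p)\xrightarrow{U'}C(v),$$
where the outer arrows are chain maps supplied by §5.1. It is compact by §5.2. By (4) it induces $U\circ\mathrm{av}$ on cohomology, so it lifts $U$.

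Iterating (4) shows that $U^n$ kills the kernel and cokernel of $H_v(B)\to H_{v/p^n}(B)$. If $c_B(\xi)=0$, then $\mathrm{av}(\xi)$ vanishes in $H_{v/p^n}(B)$ for some $n\ge1$, so $u^n\xi=U^n\mathrm{av}(\xi)=0$. Any $\eta\in H(B)$ comes from some $H_{v/p^n}(B)$, so $U^n\eta\in\operatorname{im}c_B$.

This proves Proposition 2, and with it the Theorem. ∎

**Remark.** Cuspidality played no role. Since also $R\sigma_*\mathcal O=\mathcal O$, the same proof gives the Theorem with $\omega^\kappa$ in place of $\omega^\kappa(-D)$.
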